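\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\W{\mathtt{W}}
\newcommand\FR{\mathtt{FR}}
\newcommand\Q{\mathcal{Q}}
\newcommand\X{\mathcal{X}}
\newcommand\Res{\mathcal{R}}
\newcommand\trho{\tilde\rho}
\newcommand\hrho{\hat\rho}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{Convergence rates and a sharp regularity threshold\\ for the unbalanced Optimal Transport splitting scheme}
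\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The splitting scheme of Gallou\"et, Laborde and Monsaingeon alternates Wasserstein and Fisher-Rao minimizing movements, and is known to converge along subsequences to weak solutions of advection-reaction-diffusion equations.
For a diffusion $\Delta\rho^m$ and a drift potential of class $C^{1,\alpha}$, we prove that the solution is unique and the whole family converges if $\alpha\geq 1-2/m$.
If $\alpha>1-2/m$ we obtain an explicit rate in $L^1$, for merely bounded data and without any convexity of the potential.
The threshold is sharp in dimension $d\geq3$: for every $\alpha<1-2/m$ we construct a potential for which two sequences of time steps select two different weak solutions.
\end{abstract}

\section{Introduction}

The minimizing movement scheme of Jordan, Kinderlehrer and Otto \cite{JKO} builds solutions of diffusion equations by successive minimizations in the Wasserstein space, see \cite{AGS}.
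Variations of mass were brought into this picture by the unbalanced optimal transport of \cite{CPSV,KMV,LMS}.
Building on \cite{GM}, Gallou\"et, Laborde and Monsaingeon \cite{GLM} approximated the equation
\begin{equation}\label{eq:main}
\partial_t\rho=\Delta\rho^m+\dive(\rho\nabla V_1)-\rho\,(F_2'(\rho)+V_2),\qquad m\geq1,
\end{equation}
by alternating a Wasserstein step for the diffusion and the drift with a Fisher-Rao step for the reaction.
Their main theorem states that, for bounded $\rho_0$, Lipschitz $V_1$ and bounded $V_2$, a \emph{subsequence} of the discrete solutions converges in $L^1$ to a weak solution.
It leaves open the uniqueness of the limit and the size of the error.

Later works extended the range of such constructions: see \cite{F} for the unsplit Hellinger-Kantorovich scheme and \cite{KKS} for Keller-Segel models.
Jacobs, Kim and Tong proved that the JKO step is an $L^1$ contraction \cite{JKT} and introduced a variant with a source term \cite{JKT2}; they obtain convergence of the whole family under additional structural conditions ensuring uniqueness.
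For the pure JKO scheme, the error estimates of \cite{AGS} (see also \cite{BC}) are in the Wasserstein distance and rely on geodesic semiconvexity, while \cite{ST} gives convergence in strong norms for the linear equation with regular data.
As for \eqref{eq:main} itself, uniqueness is classical for smooth potentials \cite{BH}, and Otto's doubling argument \cite{O} is adapted to bounded drifts when $m\leq2$.
In \cite{HKK} uniqueness is proved for drifts that are Lipschitz in space, and left open without this assumption.

In this work we answer both questions in terms of the H\"older exponent $\alpha$ of $\nabla V_1$, where $\alpha=0$ means that $V_1$ is only Lipschitz.
\begin{itemize}
\item If $\alpha\geq1-2/m$, the weak solution is unique and no subsequence is needed.
If $\alpha>1-2/m$, the error in $L^1$ is bounded by an explicit power of the time step $h$ (Theorem~\ref{thm:rate}).
Under exactly the assumptions of \cite{GLM} this gives the rate $h^{1/m-1/2}$ for $1\leq m<2$, and convergence for $m=2$.
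\item If $\alpha<1-2/m$ and $d\geq3$, both the convergence of the scheme and the uniqueness of weak solutions can fail, for a smooth initial datum (Theorem~\ref{thm:counter}).
In particular the subsequence in the theorem of \cite{GLM} cannot be removed when $m>2$. The ordinary JKO scheme fails to converge in the same example.
\end{itemize}
To our knowledge the error estimate, the threshold and the counterexample are new, even without reaction.
We claim no novelty for uniqueness when $m\leq2$ or $\alpha=1$.
We do not know whether our rates are optimal for $m>1$, nor what happens below the threshold when $d\leq2$.

The positive result rests on the classical duality method for degenerate diffusions \cite{ACP,BH}.
What we add is a bound for the dual problem with a H\"older drift, together with a matching consistency estimate for the scheme.
The counterexample is inspired by the self-similar constructions of Aizenman \cite{Ai} and Depauw \cite{De} for linear transport.
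The idea of separating two sequences of approximations by the parity of a scale comes from the non-selection results of \cite{DG,CCS}.
Here the field must moreover be an autonomous gradient, and the mass must be diluted fast enough for the diffusion to be negligible.

The paper is organized as follows.
Section~\ref{sec:prelim} describes the scheme and states the results that we borrow.
Section~\ref{sec:rate} is devoted to uniqueness and to the error estimate, and Section~\ref{sec:counter} to the counterexample.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$ be bounded, open and convex, with outer normal $\nu$, and let $Q_T=(0,T)\times\Omega$.
We fix $m\geq1$ and $m_2>1$, and set
\[
F_1(r)=\begin{cases} r\log r-r&\text{if }m=1,\\ \frac{r^m}{m-1}&\text{if }m>1,\end{cases}
\qquad F_2(r)=\frac{r^{m_2}}{m_2-1},\qquad g(x,r)=-r\,(F_2'(r)+V_2(x)).
\]
We always assume $0\leq\rho_0\in L^\infty(\Omega)$, $V_1\in W^{1,\infty}(\Omega)$ and $V_2\in L^\infty(\Omega)$, and we use the convention $C^{1,0}(\overline\Omega):=W^{1,\infty}(\Omega)$.
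Equation \eqref{eq:main} is supplemented with no-flux boundary conditions.

\begin{de}\label{def:weak}
A weak solution of \eqref{eq:main} is a function $\rho\geq0$ such that $\rho\in L^\infty(Q_T)$ and $\nabla\rho^m\in L^2(Q_T)$ for every $T$, and
\[
\int_0^\infty\!\!\int_\Omega\big(\rho\,\partial_t\psi-(\nabla\rho^m+\rho\nabla V_1)\cdot\nabla\psi+g(x,\rho)\psi\big)+\int_\Omega\rho_0\psi(0)=0
\qquad\forall\,\psi\in C_c^\infty([0,\infty)\times\R^d).
\]
\end{de}

Let $\W$ be the quadratic Wasserstein distance between densities of equal mass, and $\FR(\rho,\mu)=2\|\sqrt\rho-\sqrt\mu\|_{L^2}$ the Fisher-Rao distance.
With $\mathcal E_i(\rho)=\int_\Omega (F_i(\rho)+V_i\rho)$, the two steps of the scheme are
\[
J_h\mu=\argmin_{\int\rho=\int\mu}\Big\{\frac{\W^2(\rho,\mu)}{2h}+\mathcal E_1(\rho)\Big\},\qquad
R_h\mu=\argmin_{\rho\geq0}\Big\{\frac{\FR^2(\rho,\mu)}{2h}+\mathcal E_2(\rho)\Big\}.
\]
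Starting from $\rho^0=\rho_0$, one sets $\rho^{k+1/2}=J_h\rho^k$ and $\rho^{k+1}=R_h\rho^{k+1/2}$.
For $t\in(kh,(k+1)h]$ we write $\rho_h(t)=\rho^{k+1}$ and $\trho_h(t)=\rho^{k+1/2}$.
We also let $W_k=\W(\rho^{k+1/2},\rho^k)$, and denote by $S^k$ the optimal map from $\rho^{k+1/2}$ to $\rho^k$.

\begin{thm}[{\cite[Section 3]{GLM}}]\label{thm:GLM}
Let $T>0$. There are $h_0,M,C>0$, depending only on $\Omega$, $T$, $m$, $m_2$ and on bounds for $\|\rho_0\|_\infty$, $\|V_1\|_{W^{1,\infty}}$, $\|V_2\|_\infty$, such that for $h\leq h_0$ and $kh\leq T$
\begin{gather}
0\leq\rho^k,\ \rho^{k+1/2},\ \rho^{k+1}\leq M,\qquad \sum_{kh\leq T}W_k^2\leq Ch,\qquad \sum_{kh\leq T}h\|\nabla(\rho^{k+1/2})^m\|_{2}^2\leq C,\label{eq:apriori}\\
(S^k-\id)\,\rho^{k+1/2}=h\big(\nabla(\rho^{k+1/2})^m+\rho^{k+1/2}\nabla V_1\big),\label{eq:ELW}\\
\rho^{k+1/2}=\rho^{k+1}\Big(1+\tfrac h2\big(F_2'(\rho^{k+1})+V_2\big)\Big)^2.\label{eq:ELFR}
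\end{gather}
Every sequence $h\to0$ has a subsequence along which $\rho_h$ and $\trho_h$ converge, in $L^1(Q_T)$ for all $T$, to a weak solution of \eqref{eq:main}.
\end{thm}

Since $g(x,\cdot)$ is Lipschitz on $[0,M]$ uniformly in $x$, \eqref{eq:ELFR} gives
\begin{equation}\label{eq:reaction}
|\rho^{k+1}-\rho^{k+1/2}|\leq Ch,\qquad |\rho^{k+1}-\rho^{k+1/2}-h\,g(x,\rho^{k+1/2})|\leq Ch^2\qquad\text{a.e.}
\end{equation}

We shall need two classical facts.
First, let $\mu_0,\mu_1\leq M$ be densities of equal mass, let $S$ be the optimal map between them, and put $S_s=(1-s)\id+sS$ and $\mu_s=(S_s)_\#\mu_0$.
By \cite{Mc}, for $0\leq s<1$ the map $S_s$ is injective on a set of full $\mu_0$-measure, and
\begin{equation}\label{eq:mccann}
\mu_s(S_s(x))\leq\min\{M,(1-s)^{-d}\mu_0(x)\}\qquad\text{for $\mu_0$-a.e. }x.
\end{equation}
Second, since $\Omega$ is convex, the Neumann Laplacian has domain $H^2_N=\{\psi\in H^2(\Omega):\partial_\nu\psi=0\}$, and $\|D^2\psi\|_2\leq C\|\Delta\psi\|_2$ on this space \cite[Chapter 3]{Gr}.

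The last two statements are only used in Section~\ref{sec:counter}, where $m>2$ and $\Omega$ is a ball.

\begin{thm}[{\cite[Theorem 1.3]{JKT}}]\label{thm:JKT}
If $\mu,\mu'$ are bounded nonnegative densities with positive, possibly different, masses, then $\|J_h\mu-J_h\mu'\|_{1}\leq\|\mu-\mu'\|_{1}$.
\end{thm}

\begin{lem}\label{lem:sufficient}
Let $\sigma$ be a bounded nonnegative density, $u=F_1'(\sigma)+V_1$, and $S$ a Borel map sending $\supp\sigma$ into $\Omega$.
If $\sigma$-almost every $x$ minimizes $u+\frac1{2h}|\cdot-S(x)|^2$ over $\Omega$, then $\sigma=J_h(S_\#\sigma)$.
\end{lem}
\begin{proof}
For any competitor $\rho$, integrating the minimality property against an optimal plan between $\rho$ and $S_\#\sigma$ gives
\[
\int u\rho+\frac1{2h}\W^2(\rho,S_\#\sigma)\geq\int u\sigma+\frac1{2h}\int|S-\id|^2\sigma\geq\int u\sigma+\frac1{2h}\W^2(\sigma,S_\#\sigma).
\]
It remains to add the convexity inequality $\mathcal E_1(\rho)\geq\mathcal E_1(\sigma)+\int u(\rho-\sigma)$, which is strict for $\rho\neq\sigma$.
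\end{proof}

\section{An error estimate for general parabolic equations}\label{sec:rate}

For $\alpha\in[0,1]$ we define
\[
\theta=\frac12-\frac{m-1}{m(1+\alpha)},\qquad \theta'=\frac{3-\alpha}{4m(1+\alpha)}.
\]
Observe that $\theta>0$ exactly when $\alpha>1-2/m$, and that
\begin{equation}\label{eq:theta}
\theta\leq\frac1{2m},\qquad\theta\leq\alpha+\frac1m-\frac12,\qquad\theta\leq\theta'\ \text{ if }\alpha\leq\frac13 .
\end{equation}

\begin{thm}\label{thm:rate}
Assume that $V_1\in C^{1,\alpha}(\overline\Omega)$ with $\alpha\in[0,1]$ and $\alpha\geq1-2/m$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has a unique weak solution $\rho$, and $\rho_h,\trho_h\to\rho$ in $L^1(Q_T)$ as $h\to0$, for all $T$.
\item[(ii)] If $\alpha>1-2/m$, then for $h\leq h_0$
\[
\|\rho_h-\rho\|_{L^1(Q_T)}+\|\trho_h-\rho\|_{L^1(Q_T)}\leq C\,(h^\theta+h^{\theta'}).
\]
The term $h^{\theta'}$ can be dropped if $\alpha\leq1/3$, or if $\nabla V_1\cdot\nu\geq0$ on $\partial\Omega$.
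\item[(iii)] If $m=1$, then $\|\rho_h-\rho\|_{L^2(Q_T)}+\|\trho_h-\rho\|_{L^2(Q_T)}\leq C\sqrt h$ for $h\leq h_0$.
\end{enumerate}
The constant $C$ depends only on $\Omega,T,m,m_2,\alpha$ and on bounds for $\|\rho_0\|_\infty$, $\|V_1\|_{C^{1,\alpha}}$, $\|V_2\|_\infty$.
\end{thm}

For instance, a $C^{1,1}$ potential with $\nabla V_1\cdot\nu\geq0$ gives the rate $h^{1/(2m)}$ for every $m\geq1$.

The strategy is to measure by how much the discrete solution fails to satisfy the weak formulation, and then to test with the solution of a dual problem.
Let
\[
\X=\{\psi\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2_N):\ \psi(T)=0\}.
\]
For bounded $\mu\geq0$ and $\psi\in\X$, define the residual
\[
\Res[\mu](\psi)=\int_{Q_T}\big(\mu\,\partial_t\psi+\mu^m\Delta\psi-\mu\nabla V_1\cdot\nabla\psi+g(x,\mu)\psi\big)+\int_\Omega\rho_0\psi(0).
\]
By density and integration by parts, $\Res[\rho]=0$ for every weak solution $\rho$.

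For $0<\ell\leq1$ we let $B_\ell$ be the mollification at scale $\ell$ of a $C^{0,\alpha}$ extension of $\nabla V_1$ if $\alpha>0$, and $B_\ell=0$ if $\alpha=0$. In both cases
\begin{equation}\label{eq:Bl}
|\nabla V_1-B_\ell|\leq C\ell^\alpha,\qquad|DB_\ell|\leq C\ell^{\alpha-1}\qquad\text{in }\Omega.
\end{equation}
The proof of Theorem~\ref{thm:rate} is given at the end of the section.

\subsection{Optimality conditions and consistency}

\begin{lem}\label{lem:onestep}
For $kh\leq T$, $\xi\in H^1(\Omega)$ and $\psi\in H^2_N$, writing $\trho=\rho^{k+1/2}$, we have
\begin{gather}
\Big|\int_\Omega(\trho-\rho^k)\xi\Big|\leq CW_k\|\nabla\xi\|_2,\label{eq:H-1}\\
\Big|\int_\Omega(\trho-\rho^k)\psi-h\int_\Omega(\trho^m\Delta\psi-\trho\nabla V_1\cdot\nabla\psi)\Big|\leq C\sqrt h\,W_k\|\Delta\psi\|_2.\label{eq:H-2}
\end{gather}
\end{lem}

\begin{proof}
Write $S=S^k$ and $\mu_s=(S_s)_\#\trho$.
For smooth $\xi$ we have $\int(\rho^k-\trho)\xi=\int_0^1\!\int\nabla\xi(S_s)\cdot(S-\id)\trho$. Since $\mu_s\leq M$, the Cauchy-Schwarz inequality and density give \eqref{eq:H-1}.

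We next bound the displacement pointwise.
Given a Borel set $E$, consider the competitor $\rho=\trho+\frac12\big(S_\#(\trho\one_E)-\trho\one_E\big)$, obtained by leaving in place half of the mass that was sent to $E$.
It satisfies $\trho/2\leq\rho\leq2M$ and $\W^2(\rho,\rho^k)\leq W_k^2-\frac12\int_E|S-\id|^2\trho$. By convexity,
\[
\int (F_1(\rho)-F_1(\trho))\leq\int F_1'(\rho)(\rho-\trho)\leq\frac12\int_E\big(F_1'(2M)-F_1'(\trho/2)\big)\trho .
\]
As $\trho$ is a minimizer and $E$ is arbitrary,
\[
|S-\id|^2\leq2h\big(F_1'(2M)-F_1'(\trho/2)+2\|V_1\|_\infty\big)\qquad\trho\text{-a.e.}
\]
The right-hand side is at most $Ch$ if $m>1$, and at most $Ch(1+\log(M/\trho))$ if $m=1$.
By \eqref{eq:mccann}, the number $r=\mu_s(S_s(x))$ satisfies
\[
r\log\frac M{\trho(x)}\leq r\log\frac Mr+Md\log\frac1{1-s}.
\]
In all cases we obtain
\begin{equation}\label{eq:displ}
\mu_s(S_s(x))\,|S(x)-x|^2\leq Ch\Big(1+\log\frac1{1-s}\Big).
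\end{equation}
For smooth $\psi$, Taylor's formula and the Cauchy-Schwarz inequality yield
\[
\Big|\int(\rho^k-\trho)\psi-\int\nabla\psi\cdot(S-\id)\trho\Big|\leq W_k\int_0^1\Big(\int|D^2\psi(S_s)|^2\,|S-\id|^2\,\trho\Big)^{1/2}ds .
\]
Changing variables $x'=S_s(x)$ and using \eqref{eq:displ}, we bound this by $C\sqrt h\,W_k\|D^2\psi\|_2$.
The inequality extends to $H^2(\Omega)$ by density. Then \eqref{eq:H-2} follows from \eqref{eq:ELW} after an integration by parts.
\end{proof}

Let $\hrho_h$ be the piecewise affine interpolation of the $\rho^k$.
For $t=(k+s)h$ with $0<s\leq1$, \eqref{eq:reaction} gives
\begin{equation}\label{eq:hat}
\hrho_h(t)-\trho_h(t)=(1-s)(\rho^k-\rho^{k+1/2})+O(h)\qquad\text{in }L^\infty(\Omega).
\end{equation}

\begin{lem}\label{lem:interp}
We have $\|\hrho_h^m-\trho_h^m\|_{L^2(Q_T)}\leq C\sqrt h$ and $\|\hrho_h-\trho_h\|_{L^{2m}(Q_T)}\leq Ch^{1/(2m)}$.
\end{lem}
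\begin{proof}
Put $P_k=(\rho^{k+1/2})^m$. For $k\geq1$, using \eqref{eq:reaction} and then \eqref{eq:H-1},
\[
\|P_k-P_{k-1}\|_2^2\leq C\int(\rho^{k+1/2}-\rho^{k-1/2})(P_k-P_{k-1})\leq CW_k\big(\|\nabla P_k\|_2+\|\nabla P_{k-1}\|_2\big)+Ch .
\]
Hence $\sum_kh\|P_k-P_{k-1}\|_2^2\leq Ch$ by \eqref{eq:apriori}.
On the $k$-th time interval $\hrho_h$ lies between $\rho^k$ and $\rho^{k+1}$, so that $|\hrho_h^m-\trho_h^m|\leq|P_k-P_{k-1}|+Ch$.
The interval $(0,h)$ contributes at most $Ch$ to the squared norm.
This proves the first bound, and the second follows from $|r-r'|^m\leq|r^m-r'^m|$.
\end{proof}

\begin{prop}\label{prop:consistency}
For every bounded $\psi\in\X$,
\begin{equation}\label{eq:consistency}
|\Res[\hrho_h](\psi)|\leq C\big(\sqrt h\,\|\Delta\psi\|_{L^2(Q_T)}+h^\theta\|\psi\|_\infty\big).
\end{equation}
If $m=1$, we also have $|\Res[\hrho_h](\psi)|\leq C\sqrt h\,\|\psi\|_{L^2(0,T;H^2)}$.
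\end{prop}

\begin{proof}
Extend $\psi$ by zero for $t>T$, let $\psi^k$ be its average over $(kh,(k+1)h)$, and set $X=\|\Delta\psi\|_{L^2(Q_T)}$. Then
\[
\int_{Q_T}\hrho_h\,\partial_t\psi+\int_\Omega\rho_0\psi(0)=-\sum_k\int_\Omega(\rho^{k+1}-\rho^k)\psi^k .
\]
We apply \eqref{eq:reaction} and \eqref{eq:H-2} to each term.
Since $\sum_k\sqrt h\,W_k\|\Delta\psi^k\|_2\leq C\sqrt h\,X$ by \eqref{eq:apriori}, we find
\begin{multline*}
\Res[\hrho_h](\psi)=\int_{Q_T}\Big((\hrho_h^m-\trho_h^m)\Delta\psi-(\hrho_h-\trho_h)\nabla V_1\cdot\nabla\psi+\big(g(x,\hrho_h)-g(x,\trho_h)\big)\psi\Big)\\
+O\big(\sqrt h\,X+h\|\psi\|_{L^1(Q_T)}\big).
\end{multline*}
The claim for $m=1$ now follows from Lemma~\ref{lem:interp}.
In general, the same lemma bounds the first and third terms of the integral by $C\sqrt h\,X$ and $Ch^{1/(2m)}\|\psi\|_\infty$.

In the drift term we write $\nabla V_1=B_\ell+(\nabla V_1-B_\ell)$ with $\ell=\sqrt h$.
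By \eqref{eq:hat}, \eqref{eq:H-1} and \eqref{eq:apriori}, the first part contributes at most
\[
Ch\|B_\ell\cdot\nabla\psi\|_{L^2(0,T;H^1)}\leq ChX+Ch^{(1+\alpha)/2}\|\nabla\psi\|_{L^2(Q_T)}.
\]
By Lemma~\ref{lem:interp}, the second part contributes at most $Ch^{\alpha/2+1/(2m)}\|\nabla\psi\|_{L^2(Q_T)}$.
Finally,
\begin{equation}\label{eq:GN}
\|\nabla\psi\|_{L^2(Q_T)}^2=-\int_{Q_T}\psi\Delta\psi\leq C\|\psi\|_\infty X .
\end{equation}
By Young's inequality the drift term is thus at most $C\sqrt h\,X+Ch^{\alpha+1/m-1/2}\|\psi\|_\infty$, and we conclude with \eqref{eq:theta}.
\end{proof}

\subsection{The dual problem}

Given $0<\ell\leq1$, set
\[
\kappa=\ell^{1+\alpha},\qquad
\eta=\begin{cases}0&\text{if $\alpha=0$, or if $\alpha>0$ and $\nabla V_1\cdot\nu\geq0$ on $\partial\Omega$},\\ \ell^{(3-\alpha)/2}&\text{otherwise.}\end{cases}
\]
Let $\Omega_\eta=\{x\in\Omega:\dist(x,\partial\Omega)<\eta\}$, so that $|\Omega_\eta|\leq C\eta$.

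\begin{lem}\label{lem:dual}
Let $a,c,f\in L^\infty(Q_T)$ with $a\geq\max\{\kappa,\eta\one_{\Omega_{2\eta}}\}$. There is a unique $\psi\in\X$ such that
\begin{equation}\label{eq:dual}
\partial_t\psi+a\Delta\psi-\nabla V_1\cdot\nabla\psi+c\psi=-f .
\end{equation}
If $|f|\leq1$, then
\[
\|\psi\|_\infty\leq C,\qquad\|\Delta\psi\|_{L^2(Q_T)}\leq C\ell^{-2},\qquad\eta^{3/2}\|\Delta\psi\|_{L^2((0,T)\times\Omega_{2\eta})}\leq C,
\]
where $C$ depends on $\|c\|_\infty$ but not on $a$ or $\ell$.
\end{lem}

\begin{proof}
Multiplying \eqref{eq:dual} by $\Delta\psi$ and by $\psi$, and using Gr\"onwall's lemma, we get $\|\psi\|_\X\leq C(\kappa,\|a\|_\infty)\|f\|_{L^2}$.
Existence and uniqueness follow by the method of continuity, starting from the heat equation.
If $a$ is smooth, the equation can be put in divergence form, and the weak maximum principle gives $\|\psi\|_\infty\leq Te^{T\|c\|_\infty}\|f\|_\infty$.
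For general $a$, we approximate it boundedly and a.e.\ by smooth coefficients larger than $\kappa$, and this bound passes to the weak limit in $\X$.

Let $|f|\leq1$. Denote by $X$ and $Y$ the $L^2$ norms of $\Delta\psi$ on $Q_T$ and on $(0,T)\times\Omega_{2\eta}$, and by $Z$ that of $\nabla\psi$ on $(0,T)\times\Omega_\eta$.
We multiply \eqref{eq:dual} by $\Delta\psi$. Since $\int_{Q_T}\partial_t\psi\,\Delta\psi=\frac12\|\nabla\psi(0)\|_2^2\geq0$,
\begin{equation}\label{eq:energy}
\frac\kappa2X^2+\frac\eta2Y^2\leq CX+\int_{Q_T}(\nabla V_1\cdot\nabla\psi)\,\Delta\psi .
\end{equation}
If $b$ is a Lipschitz vector field with $b\cdot\nu\geq0$, Rellich's identity gives
\begin{equation}\label{eq:rellich}
\int_\Omega(b\cdot\nabla\psi)\Delta\psi=\int_\Omega\Big(\frac{\dive b}2|\nabla\psi|^2-\nabla\psi\cdot Db\,\nabla\psi\Big)-\frac12\int_{\partial\Omega}b\cdot\nu\,|\nabla\psi|^2\leq C\int_\Omega|Db||\nabla\psi|^2 .
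\end{equation}
Fix $x_0\in\Omega$. By convexity $(x-x_0)\cdot\nu$ is bounded below on $\partial\Omega$ by a positive constant. Hence, for $C_0$ large, \eqref{eq:rellich} applies to
\[
b=\begin{cases}0&\text{if }\alpha=0,\\ B_\ell+C_0\,\ell^\alpha(x-x_0)&\text{if }\alpha>0,\ \eta=0,\\
B_\ell+C_0\big(1-\dist(x,\partial\Omega)/\eta\big)_+(x-x_0)&\text{if }\eta>0.\end{cases}
\]
This field satisfies the bounds \eqref{eq:Bl} outside $\Omega_\eta$. In $\Omega_\eta$ we have $|\nabla V_1-b|\leq C$ and $|Db|\leq C\ell^{\alpha-1}+C/\eta$.
Together with \eqref{eq:GN}, this bounds the right-hand side of \eqref{eq:energy} by
\[
C\big(\ell^{\alpha-1}X+\ell^\alpha X^{3/2}\big)+C\big(ZY+\eta^{-1}Z^2\big),
\]
the second group being absent if $\eta=0$.
By Young's inequality, the first group is at most $\frac\kappa4X^2+C\ell^{\alpha-3}$.

For the second group, take a cutoff $\xi$ equal to $1$ on $\Omega_\eta$ and to $0$ outside $\Omega_{2\eta}$, with $|\nabla\xi|\leq1/\eta$. An integration by parts gives
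\[
Z^2\leq\int_{Q_T}\xi^2|\nabla\psi|^2\leq C\int_{Q_T}\big(\xi^2|\Delta\psi|+|\nabla\xi|^2\big)\leq C\big(\eta^{1/2}Y+\eta^{-1}\big).
\]
The second group is therefore at most $\frac\eta4Y^2+C\eta^{-2}$, and $\eta^{-2}=\ell^{\alpha-3}$.
Altogether $\kappa X^2+\eta Y^2\leq C\ell^{\alpha-3}$, which is the claim.
\end{proof}

\subsection{Estimates and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\rho$ be a weak solution, let $\mu\geq0$ be bounded, and put $w=\mu-\rho$.
Where $w\neq0$ we define
\[
a_0=\frac{\mu^m-\rho^m}{w}\geq|w|^{m-1},\qquad c=\frac{g(x,\mu)-g(x,\rho)}w ,
\]
and elsewhere we set $a_0=1$, $c=0$. Both functions are bounded.
Let $\psi$ solve \eqref{eq:dual} with $a=\max\{a_0,\kappa,\eta\one_{\Omega_{2\eta}}\}$. Since $\Res[\rho]=0$,
\begin{equation}\label{eq:duality}
\int_{Q_T}wf=-\Res[\mu](\psi)-\int_{Q_T}(a-a_0)\,w\,\Delta\psi .
\end{equation}

If $m=1$, then $a=a_0=1$, and the choice $f=w$ gives $\|\psi\|_{L^2(0,T;H^2)}\leq C\|w\|_{L^2(Q_T)}$.
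Taking for $\mu$ a second weak solution yields uniqueness.
Taking $\mu=\hrho_h$ and using Proposition~\ref{prop:consistency} yields $\|\hrho_h-\rho\|_{L^2(Q_T)}\leq C\sqrt h$.
With Lemma~\ref{lem:interp} and \eqref{eq:reaction} this proves (iii), hence the whole theorem for $m=1$.

Assume now $m>1$, and let $m'=m/(m-1)$ and $f=\operatorname{sign}w$.
Wherever $w\neq0$ and $a>a_0$, we have $|w|^{m-1}<a$ and $a\in\{\kappa,\eta\}$. Thus
\[
(a-a_0)|w|\leq\kappa^{m'}\one_{A_\kappa}+\eta^{m'}\one_{\Omega_{2\eta}},\qquad A_\kappa:=\{0<|w|^{m-1}\leq\kappa\}\subset Q_T.
\]
From \eqref{eq:duality} and Lemma~\ref{lem:dual} we deduce
\begin{equation}\label{eq:stab}
\|w\|_{L^1(Q_T)}\leq|\Res[\mu](\psi)|+C\,\ell^{(1+\alpha)m'-2}\,|A_\kappa|^{1/2}+C\eta^{1/(m-1)} .
\end{equation}
The condition $\alpha\geq1-2/m$ means precisely that $(1+\alpha)m'\geq2$.
If $\mu$ is a second weak solution, the residual vanishes and $|A_\kappa|\to0$ as $\ell\to0$, so $w=0$.
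Together with Theorem~\ref{thm:GLM}, this proves (i).

For (ii) we take $\mu=\hrho_h$ and choose $\ell$ so that $\ell^{(1+\alpha)m'}=\sqrt h$.
Then $\sqrt h\,\ell^{-2}=h^\theta$, and $\eta^{1/(m-1)}$ is either $0$ or $h^{\theta'}$.
By \eqref{eq:consistency} and Lemma~\ref{lem:dual}, the first two terms in \eqref{eq:stab} are at most $Ch^\theta$.
Finally $\rho_h$ and $\trho_h$ are within $Ch^{1/(2m)}$ of $\hrho_h$ in $L^1(Q_T)$, and \eqref{eq:theta} completes the proof.
\end{proof}

\begin{rem}
The exponent in (iii) is optimal among estimates that are uniform over bounded data.
Take $\Omega=(0,\pi)^d$, $V_1=V_2=0$, $\rho_0=2+\cos(jx_1)$ and $h=j^{-2}$.
The function $y(t)=\int\rho(t)\cos(jx_1)$ solves $y'=-y/h+O(1)$, so it varies by an amount of order one on $(0,h)$.
Since $\rho_h$ is constant in time on this interval, the $L^2$ error is at least $c\sqrt h$ for large $j$.
\end{rem}

\section{Failure of convergence below the threshold}\label{sec:counter}

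\begin{thm}\label{thm:counter}
Let $d\geq3$, $m>2$, $m_2>1$, $V_2=0$ and $0\leq\alpha<1-2/m$.
There exist a ball $\Omega$, a potential $V_1\in C^{1,\alpha}(\overline\Omega)$, a datum $0\leq\rho_0\in C_c^\infty(\Omega)$, a Borel set $E\subset\Omega$, constants $\delta,L>0$ and time steps $h_j\to0$ such that, for all large $j$ and all $t\in[L/2,L]$,
\[
\int_E\rho_{h_j}(t)\geq\frac45\,\delta t\quad\text{if $j$ is even},\qquad\int_E\rho_{h_j}(t)\leq\frac15\,\delta t\quad\text{if $j$ is odd}.
\]
Consequently $\rho_h$ does not converge as $h\to0$, even weakly in $L^1(Q_L)$, and \eqref{eq:main} has at least two weak solutions with datum $\rho_0$.
The same inequalities hold for the JKO scheme $\rho^{k+1}=J_h\rho^k$.
\end{thm}

The idea is the following.
The field $-\nabla V_1$ carries a steady flux through a tree of pipes towards a Cantor set, and two other trees lead from this set to two different exits.
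The total cross-section of the pipes grows at each generation, so the density decreases. Below the threshold it decreases fast enough for the diffusion to be negligible.
In certain generations the flux is steered by a very thin layer, and the scheme with a suitable time step jumps over this layer.
The mass then takes a shortcut, and leaves by an exit which depends on the parity of the generation.
We shall build approximate discrete solutions with this behaviour, and compare them with the true ones by Theorem~\ref{thm:JKT}.

We write $x=(y,z)\in\R^{d-1}\times\R$. Fix $\beta\in(\alpha,1-2/m)$ and $N=2^d$. For $0<\lambda\leq1/2$, set
\[
\varsigma=\big(N\lambda^{d-1+\beta}\big)^{-1},\qquad q=\varsigma^{m-1}\lambda^{-1-\beta},\qquad t_k=\lambda^{k(1-\beta)}=(N\lambda^d\varsigma)^k .
\]
At generation $k$, lengths will be of order $\lambda^k$, densities of order $\varsigma^k$ and crossing times of order $t_k$. The ratio between the pressure and the variations of the potential will be of order $q^k$.
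For $\lambda=1/2$ we have $q=2^{m\beta-m+2}<1$. We can therefore fix $\lambda<1/2$ such that $q<1$, and then $\varsigma<1$.

\subsection{Steering layers}

Let $\chi(s)=c_0\,(s(1-s))_+^4$, normalized by $\int\chi=1$.
A \emph{layer} is given by an interval $[z_0,z_0+\ell]$, of thickness $\ell\leq1$, and a function $\phi\in C_c^\infty(\R^{d-1})$.
We associate with it
\[
a(z)=\frac1\ell\,\chi\Big(\frac{z-z_0}\ell\Big),\qquad\zeta(y,z)=\Phi_{\phi(y)}(z),
\]
where $\Phi_\tau$ is the flow of the vector field $a$ on $\R$.

\begin{lem}\label{lem:layer}
The function $\zeta$ is of class $C^3$ and equals $z$ outside $\supp\phi\times[z_0,z_0+\ell]$. It satisfies $|\zeta-z|\leq\ell$, and $\zeta\leq z$ if $\phi\leq0$.
Moreover $\partial_z\zeta>0$ and
\begin{equation}\label{eq:gradzeta}
\nabla\zeta=\partial_z\zeta\,\big(a(z)\nabla\phi(y),\,1\big).
\end{equation}
Finally, $\|\zeta-z\|_{C^3}+\|1/\partial_z\zeta\|_\infty$ is bounded by a fixed polynomial in $1/\ell$ and $\|\phi\|_{C^3}$.
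\end{lem}

\begin{proof}
The first assertions are immediate, and \eqref{eq:gradzeta} follows from the identity $a(\Phi_\tau(z))=a(z)\,\partial_z\Phi_\tau(z)$.
If $\Psi_\tau$ is the flow of $\chi$, then $\Phi_\tau(z)=z_0+\ell\,\Psi_{\tau/\ell^2}((z-z_0)/\ell)$. It is thus enough to obtain bounds on $\Psi_\tau$ that are polynomial in $\tau$.

Since $|\chi'|\leq C\chi^{3/4}$, the function $\tau\mapsto\chi(\Psi_\tau(s))^{-3/4}$ is $C$-Lipschitz for each $s\in(0,1)$.
Hence $\partial_s\Psi_\tau=\chi(\Psi_\tau)/\chi$ and its reciprocal are at most $(1+C|\tau|)^{4/3}$.
The higher derivatives are bounded by differentiating the relations $\partial_s\Psi_\tau=\exp\int_0^\tau\chi'(\Psi_{\tau'})\,d\tau'$ and $\partial_\tau\Psi_\tau=\chi(\Psi_\tau)$.
\end{proof}

By \eqref{eq:gradzeta}, the gradient lines of $\zeta$ cross the layer according to the time-one flow of $\nabla\phi$.

A \emph{box} is a product of $d-1$ compact intervals.
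We say that a layer \emph{carries} a box $\Pi$ to a box $\Pi'$ if this time-one flow sends $\Pi$ onto $\Pi'$, and if $\nabla\phi$ is affine with diagonal linear part near the set swept by $\Pi$.

\begin{lem}\label{lem:routing}
Let $O\subset\R^{d-1}$ be open and connected, and let $(\Pi^i)$ and $(\Pi'^i)$ be two finite families in $O$, each made of pairwise disjoint boxes.
Then finitely many successive layers, with $\phi\in C_c^\infty(O)$, carry $\Pi^i$ to $\Pi'^i$ for all $i$ simultaneously.
\end{lem}
\begin{proof}
Since $d-1\geq2$, removing finitely many points does not disconnect $O$.
We can therefore move the centers of the $\Pi^i$, one at a time and along polygonal paths avoiding the other centers, first to auxiliary positions and then to the centers of the $\Pi'^i$.

A first layer, with $\phi$ quadratic near each $\Pi^i$, shrinks all the boxes to very small cubes.
Each segment of each path is then realized by one layer, with $\phi$ linear near the set swept by the moving cube and zero near the other cubes.
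A last layer, with $\phi$ quadratic near each $\Pi'^i$, expands the cubes.
\end{proof}

Let $\eps_k=\frac1{100(k+1)^2}$. We choose $\Theta_k\in C_c^\infty((0,1)^{d-1})$, supported at distance at least $c\eps_k$ from the boundary, such that
\[
0\leq\Theta_k\leq1,\qquad\|1-\Theta_k\|_{L^1((0,1)^{d-1})}\leq\eps_k,\qquad\|\Theta_k\|_{C^2}\leq C\eps_k^{-2}.
\]
For a box $\Pi$, let $\Theta_k[\Pi]$ be the push-forward of the density $\Theta_k$ by the increasing diagonal affine map from $[0,1]^{d-1}$ onto $\Pi$.
If a layer carries $\Pi$ through the boxes $\Pi(z)$, then $f=\Theta_k[\Pi(z)]$ solves
\begin{equation}\label{eq:transport}
\partial_zf+a(z)\dive_y(f\nabla\phi)=0 .
\end{equation}
If $\Pi$ is cut along $y_1$ into $N$ congruent slices $\Pi^1,\dots,\Pi^N$, then comparing with the uniform density on $\Pi$ gives
\begin{equation}\label{eq:loss}
\Big\|\Theta_k[\Pi]-\frac1N\sum_i\Theta_{k+1}[\Pi^i]\Big\|_{L^1}\leq2\eps_k .
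\end{equation}

\subsection{Construction of the potential}

\paragraph{The unit cell.}
Let $\Q=[-1,1]^d$. Its \emph{children} are the $N$ disjoint cubes $\Q_i=(y^i,z^i)+\lambda\Q$, where $(y^i,z^i)\in\{\pm\frac12\}^d$.
They occupy two disjoint ranges of heights.
Let $D\Subset(-1,1)^{d-1}$ be an open cube centered at $0$ which contains their projections.

Fix $r>0$ with $10Nr<\frac12-\lambda$, and $0\leq\chi_1\in C_c^\infty(D)$ equal to $1$ near $[-10Nr,10Nr]^{d-1}$. Define
\[
\Pi_j=[-r,r]^{d-1}+3jr\,e_1\quad(j=-1,0,1,2),\qquad\widehat\Pi^i_{\pm1}=\Pi_{\pm1}^i+3ir\,e_2\quad(i=1,\dots,N),
\]
where $\Pi^i_{\pm1}$ are the slices of $\Pi_{\pm1}$. The boxes $\widehat\Pi^i_{\pm1}$ are pairwise disjoint and do not meet $\Pi_0$.
The inlet of the cell will be $\Pi_0$, on the bottom face. Its two outlets will be $\Pi_0$ and $\Pi_2$, on the top face.

For each $k\geq0$, let $\gamma_k$ be a smooth function supported in the $y_1$-projection of $\Pi_{-1}\cup\Pi_1$, with $\|\gamma_k\|_{C^3}\leq C\eps_k^{-3}$, and equal to $3ir$ near the $y_1$-projection of $\supp\Theta_{k+1}[\Pi^i_{\pm1}]$.
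We place in $(-1,1)$ the following disjoint layers, listed from bottom to top and all disjoint from the heights of the children.
\begin{enumerate}
\item[(a)] A \emph{switch}, with $\phi=(3ry_1-1)\chi_1\leq0$. It carries $\Pi_j$ to $\Pi_{j+1}$ for $j=-1,0,1$.
\item[(b)] An empty layer, with $\phi=0$.
\item[(c)] A splitter, with $\phi=\gamma_k(y_1)\,y_2\,\chi_1$. It translates the density $\Theta_{k+1}[\Pi^i_{1}]$ to $\Theta_{k+1}[\widehat\Pi^i_{1}]$.
\item[(d)] Routing layers, with $\phi\in C_c^\infty(D\setminus\Pi_0)$. For each $i$ they carry $\widehat\Pi_1^i$ to the inlet $y^i+\lambda\Pi_0$ on the bottom face of $\Q_i$. They also carry the outlets $y^i+\lambda\Pi_0$ and $y^i+\lambda\Pi_2$ on the top face of $\Q_i$ to $\widehat\Pi_1^i$ and $\widehat\Pi_{-1}^i$, respectively.
\item[(e)] A merger, with $\phi=-\gamma_k(y_1)\,y_2\,\chi_1$. It translates $\Theta_{k+1}[\widehat\Pi^i_{\pm1}]$ back to $\Theta_{k+1}[\Pi^i_{\pm1}]$.
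\item[(f)] An empty layer.
\item[(g)] A second switch, with the same $\phi$ as in (a).
\end{enumerate}
To obtain (d) we apply Lemma~\ref{lem:routing} in $O=D\setminus\Pi_0$ three times: below, between and above the two ranges of children.
A box which has to pass one of these ranges is first carried to a position outside the projections of the children, and crosses the range vertically.
The resulting pipes are disjoint and touch the children only at their inlets and outlets.

Layers (a)--(c) lie below all the children, and (e)--(g) above them.
The two switches have thickness $\ell_k\leq\ell_*$, to be chosen, inside fixed slots of thickness $\ell_*$.
The positions of the other layers, and the functions $\phi$ in (d), do not depend on $k$.

Let $\zeta_k$ be the function of Lemma~\ref{lem:layer} inside each layer, and $\zeta_k=z$ elsewhere.
Choose a smooth function $G$ with $G'<0$, such that $G(z)=-z$ near $\{|z|\geq1\}$ and $G'=-\lambda^\beta$ near the heights of the children.
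This is possible because $4\lambda^{1+\beta}<2$.
With a cutoff $0\leq\chi_0\in C_c^\infty((-1,1)^{d-1})$ equal to $1$ on $D$, we define
\[
v_k=-z+\chi_0(y)\,\big(G(\zeta_k)+z\big).
\]
Then $v_k+z$ is bounded uniformly in $k$ and compactly supported in the interior of $\Q$, and $\nabla v_k=-\lambda^\beta e_d$ near the children.

Let $v_k^*$ be defined in the same way after removing the two switches.
We have $v_k\geq v_k^*$, with equality outside the switches. Moreover $v_k^*=G(z)$ near $\Pi_0\times[-1,1]$, because all the remaining functions $\phi$ vanish near $\Pi_0$.

\paragraph{Steady densities in the unit cell.}
For $e\in\{0,2\}$ we define a flux $f_k^e\geq0$ on $\Q\setminus\bigcup_i\Q_i$.
It is transported according to \eqref{eq:transport}, and is independent of $z$ between the layers. The only exceptions are (b) and (f), where we change the profile by a smooth convex interpolation in $z$.
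\begin{itemize}
\item It enters as $\Theta_k[\Pi_0]$ and becomes $\Theta_k[\Pi_1]$ after (a). It is changed in (b) into $\frac1N\sum_i\Theta_{k+1}[\Pi_1^i]$, and reaches the inlet of $\Q_i$ as $\frac1N\Theta_{k+1}[y^i+\lambda\Pi_0]$.
\item It leaves $\Q_i$ as $\frac1N\Theta_{k+1}[y^i+\lambda\Pi_{2-e}]$ and becomes $\frac1N\sum_i\Theta_{k+1}[\Pi_{e-1}^i]$ after (e). It is changed in (f) into $\Theta_k[\Pi_{e-1}]$, and leaves $\Q$ as $\Theta_k[\Pi_e]$ after (g).
\end{itemize}
Notice that the flux leaves $\Q$ by the outlet $e$ when it leaves the children by the outlet $2-e$. We set
\[
\varrho_k^e=\frac{f_k^e}{|\partial_zv_k|},\qquad\varrho_k^*=\frac{\Theta_k[\Pi_0](y)}{|G'(z)|}.
\]
The second density is defined on all of $\Q$; it describes the shortcut from the inlet straight to the outlet $\Pi_0$.
By \eqref{eq:gradzeta}, we have $-\varrho^e_k\nabla v_k=f^e_k\,(a\nabla\phi,1)$ in each layer. Hence \eqref{eq:transport} and \eqref{eq:loss} give
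\begin{equation}\label{eq:cell}
\|\dive(\varrho_k^e\nabla v_k)\|_{L^1(\Q\setminus\bigcup_i\Q_i)}\leq4\eps_k,\qquad\dive(\varrho_k^*\nabla v_k^*)=0 .
\end{equation}

Recall that a nonnegative $C^2$ function satisfies $|\nabla\varrho|^2\leq C\varrho\|\varrho\|_{C^2}$ in the interior of its domain.
Since $m>2$, it follows that $F_1'(\varrho)=\frac m{m-1}\varrho^{m-1}$ is $C^2$, with norm at most $C\|\varrho\|_{C^2}^{m-1}$.
This applies to our densities, which extend across the inlets and outlets independently of $z$.
By Lemma~\ref{lem:layer} there are thus $C_1,K\geq1$, \emph{independent of $k$ and $\ell_k$}, such that the $C^2$ norms of $v_k,\varrho_k^e,F_1'(\varrho_k^e)$, and those of $v_k^*,\varrho_k^*,F_1'(\varrho_k^*)$, are bounded respectively by
\[
\Lambda_k=C_1(\eps_k\ell_k)^{-K}\qquad\text{and}\qquad\Lambda_k^*=C_1\eps_k^{-K}.
\]
We now choose
\[
\ell_k=\ell_*\,k^{-6K-2}\ \text{ if $k$ is a positive square},\qquad\ell_k=\ell_*\ \text{ otherwise}.
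\]
In particular $\Lambda_k$ grows at most polynomially.

\paragraph{The potential.}
The cell of generation $0$ is $\Q$, and the cells of generation $k+1$ are the children of those of generation $k$.
In a cell $\bar x+\lambda^k\Q$ of generation $k$ we use the local variable $X=(x-\bar x)/\lambda^k$, and we set
\[
U_k(x)=\lambda^{k(1+\beta)}\,(v_k+z)(X).
\]
Outside these cells $U_k=0$. We define $U_k^*$ in the same way from $v_k^*$, and we put
\[
V_1=-z+\sum_{k\geq0}U_k .
\]
We have $|\nabla U_k|\leq C\Lambda_k\lambda^{k\beta}$ and $|D^2U_k|\leq C\Lambda_k\lambda^{k(\beta-1)}$. By interpolation $\|U_k\|_{C^{1,\alpha}}\leq C\Lambda_k\lambda^{k(\beta-\alpha)}$, so $V_1$ is of class $C^{1,\alpha}$.
Since $\nabla v_k=-\lambda^\beta e_d$ on the children, an induction shows that in each cell of generation $k$
\begin{equation}\label{eq:selfsim}
-z+\sum_{i\leq k}U_i=\text{const}+\lambda^{k(1+\beta)}v_k(X).
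\end{equation}

\subsection{Approximate discrete solutions}

For $j\geq2$ we set
\[
n=j^2,\qquad h=h_j=n^{-6K-1}\,t_n,\qquad V^{(n)}=-z+\sum_{k<n}U_k+U_n^* .
\]
For $k<n$, let $\Sigma_k$ be the union of the cells of generation $k$ with their children removed. Let $\Sigma_n$ be the union of the cells of generation $n$.
These sets partition $\Q$, and $\varsigma^k|\Sigma_k|\leq2^dt_k$.
From now on $\Lambda_n$ stands for $\Lambda_n^*$.

The time step is chosen so that
\begin{equation}\label{eq:omega}
\omega_j:=\sum_{k\leq n}\frac{h\Lambda_k^3}{t_k}\longrightarrow0,\qquad\frac{t_n\ell_n}h=\frac{\ell_*}n\longrightarrow0\qquad\text{as }j\to\infty .
\end{equation}
Indeed, for $(j-1)^2<k\leq n$ we have $\Lambda_k^3\leq Cn^{6K}$, so these terms add up to at most $C/n$.
The remaining terms add up to at most a fixed power of $n$ times $t_n/t_{(j-1)^2}=\lambda^{(1-\beta)(2j-1)}$.
In words, the scheme resolves every feature up to generation $n$, except the switches of generation $n$.

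Let $e(k)=0$ if $n-k$ is even, and $e(k)=2$ otherwise. For $0<\delta\leq1$ we define
\[
\sigma=\begin{cases}
\delta\,\varsigma^k\varrho_k^{e(k)}(X)&\text{in }\Sigma_k,\ k<n,\\
\delta\,\varsigma^n\varrho_n^*(X)&\text{in }\Sigma_n,\\
\delta\,\Theta_0[\Pi_0](y)&\text{for }z<-1,\\
\delta\,\Theta_0[\Pi_{e(0)}](y)&\text{for }z>1,
\end{cases}
\]
and $\sigma=0$ elsewhere.
The definition of $\varsigma$ makes the two sides agree at the inlet and outlet of every child.
Near the boundary of each cell $\sigma$ is independent of $z$, so $\sigma$ and $F_1'(\sigma)$ are of class $C^2$.
Moreover
\[
\sigma\leq C\delta,\qquad\int_\Q\sigma\leq2^d\delta\sum_kt_k\Lambda_k\leq C_*\delta ,
\]
with constants independent of $j$ and $\delta$.

Let $L=40(C_*+3)$, and let $\Omega$ be an open ball containing $[-1,1]^{d-1}\times[-L-5,L+5]$.
Choose $\xi\in C_c^\infty((-L-4,3))$ with $0\leq\xi\leq1$ and $\xi=1$ on $[-L-3,2]$, and set
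\[
\sigma_t(y,z)=\sigma(y,z)\,\xi(z-t),\qquad0\leq t\leq L+1 .
\]
Then $\sigma_t=\sigma$ for $|z|\leq2$.
Below, constants may depend on $L$ but not on $j$ or $\delta$.

\begin{prop}\label{prop:approx}
There is $\delta>0$ such that, for all large $j$ and all $0\leq t\leq L+1-h$,
\[
\|R_hJ_h\sigma_t-\sigma_{t+h}\|_{1}\leq\frac{\delta h}{10}\qquad\text{and}\qquad\|J_h\sigma_t-\sigma_{t+h}\|_{1}\leq\frac{\delta h}{10}.
\]
\end{prop}

\begin{proof}
Put $u=F_1'(\sigma_{t+h})+V^{(n)}$ and $S=\id+h\nabla u$.

\emph{Step 1: the density $\sigma_t$ is close to $S_\#\sigma_{t+h}$.}
By \eqref{eq:selfsim} and $\varsigma^{m-1}=q\lambda^{1+\beta}$, on $\Sigma_k$ we have
\[
h|\nabla u|\leq C\lambda^k\,\frac{h\Lambda_k}{t_k},\qquad h|D^2u|\leq C\,\frac{h\Lambda_k}{t_k},\qquad|D^i\sigma|\leq C\delta\varsigma^k\lambda^{-ik}\Lambda_k\quad(i\leq2).
\]
The bounds on $\sigma$ persist in a $c\lambda^k$-neighbourhood of $\Sigma_k$, since $\sigma$ does not depend on $z$ near the faces of the cells.
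Outside $\Q$ the corresponding derivatives are bounded by constants, with a factor $\delta$ for $\sigma_t$.

By \eqref{eq:omega}, for large $j$ we have $h|D^2u|\leq1/2$ everywhere. Hence $S$ is a diffeomorphism of $\R^d$, and it maps $\supp\sigma_{t+h}$ into $\Omega$.
Taylor's formula gives
\[
\sigma_t(S)\det DS-\sigma_{t+h}=h\big(\dive(\sigma_{t+h}\nabla u)-\partial_t\sigma_{t+h}\big)+\mathfrak r .
\]
The remainder satisfies $|\mathfrak r|\leq C\delta\varsigma^k\Lambda_k^3h^2/t_k^2$ on $\Sigma_k$ and $|\mathfrak r|\leq C\delta h^2$ elsewhere, and it is supported in a fixed bounded set.
Therefore $\|\mathfrak r\|_1\leq C\delta h(\omega_j+h)$.

Outside $\Q$ we have $V^{(n)}=-z$, so that $\partial_t\sigma_t=\dive(\sigma_t\nabla V^{(n)})$ there.
Inside $\Q$ we have $\partial_t\sigma_t=0$, and by scaling \eqref{eq:cell} gives
\[
\|\dive(\sigma\nabla V^{(n)})\|_{L^1(\Q)}\leq4\delta\sum_k\eps_k\leq0.07\,\delta .
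\]
The diffusion term satisfies $|\dive(\sigma\nabla F_1'(\sigma))|\leq C\delta^m\varsigma^kq^k\Lambda_k^2/t_k$ on $\Sigma_k$. Since $q<1$,
\[
\|\dive(\sigma_{t+h}\nabla F_1'(\sigma_{t+h}))\|_1\leq C\delta^m\Big(1+\sum_kq^k\Lambda_k^2\Big)\leq C\delta^m .
\]
After a change of variables we conclude that
\begin{equation}\label{eq:step1}
\|\sigma_t-S_\#\sigma_{t+h}\|_1=\|\sigma_t(S)\det DS-\sigma_{t+h}\|_1\leq\delta h\big(0.07+C\delta^{m-1}+C\omega_j+Ch\big).
\end{equation}

\emph{Step 2: the deeper generations are invisible.}
Let $\bar u=u+\sum_{k>n}U_k$.
The added sum is bounded by $C\lambda^{n(1+\beta)}=C\lambda^{2n}/t_n$. It is supported in the cells of generation $n+1$, which lie at distance at least $c\lambda^n$ from $\supp\sigma$.
Since $h/t_n\to0$, for large $j$ and $x\in\supp\sigma_{t+h}$ its value at any point $x'$ is at least $-|x'-x|^2/(4h)$.
Together with $h|D^2u|\leq1/2$, this gives
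\[
\bar u(x')\geq\bar u(x)+\nabla u(x)\cdot(x'-x)-\frac{|x'-x|^2}{2h}\qquad\text{for all }x'.
\]
Equivalently, every $x\in\supp\sigma_{t+h}$ minimizes $\bar u+\frac1{2h}|\cdot-S(x)|^2$.

\emph{Step 3: the switches of generation $n$ are jumped over.}
Define $\sigma'\geq0$ by
\[
F_1'(\sigma')=(\bar u-V_1)_+=\big(F_1'(\sigma_{t+h})-(U_n-U_n^*)\big)_+ .
\]
Since $U_n\geq U_n^*$, we have $\sigma'\leq\sigma_{t+h}$, with equality outside the switches of generation $n$. The explicit form of $\varrho_n^*$ then gives
\[
\|\sigma_{t+h}-\sigma'\|_1\leq C\delta\,t_n\ell_n .
\]
The function $F_1'(\sigma')+V_1=\max\{\bar u,V_1\}$ lies above $\bar u$ and coincides with it where $\sigma'>0$.
By Step 2 and Lemma~\ref{lem:sufficient}, $\sigma'=J_h(S_\#\sigma')$. Theorem~\ref{thm:JKT} now yields
\begin{equation}\label{eq:step3}
\|J_h\sigma_t-\sigma_{t+h}\|_1\leq\|\sigma_t-S_\#\sigma'\|_1+\|\sigma'-\sigma_{t+h}\|_1\leq\|\sigma_t-S_\#\sigma_{t+h}\|_1+C\delta\,t_n\ell_n .
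\end{equation}

\emph{Step 4: the reaction.}
Since $V_2=0$, by \eqref{eq:ELFR} the map $R_h$ acts pointwise as the inverse of $s\mapsto s\,(1+\frac h2F_2'(s))^2$.
It is therefore an $L^1$ contraction, and $\|R_h\sigma_{t+h}-\sigma_{t+h}\|_1\leq Ch\delta^{m_2}$.
By \eqref{eq:omega}, \eqref{eq:step1} and \eqref{eq:step3}, both quantities in the statement are at most
\[
\delta h\big(0.07+C\delta^{m-1}+C\delta^{m_2-1}+o(1)\big)\qquad\text{as }j\to\infty,
\]
uniformly in $t$. It suffices to take $\delta$ small.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $\delta$ as in Proposition~\ref{prop:approx}. Let $\xi_0$ be smooth, with $0\leq\xi_0\leq1$, equal to $\xi$ for $z\leq-2$ and to $0$ for $z\geq-1$. We take
\[
\rho_0(y,z)=\delta\,\Theta_0[\Pi_0](y)\,\xi_0(z),\qquad E=\Omega\cap\big(\Pi_0\times(1,\infty)\big).
\]
The datum does not depend on $j$, and $\|\rho_0-\sigma_0\|_1\leq(C_*+3)\delta$.
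Since $R_hJ_h$ is an $L^1$ contraction, Proposition~\ref{prop:approx} gives by induction
\[
\|\rho^k-\sigma_{kh}\|_1\leq(C_*+3)\delta+\frac{\delta kh}{10}\qquad\text{for }kh\leq L+1 .
\]
By the choice of $L$, the right-hand side is at most $\frac3{20}\delta kh$ as soon as $kh\geq L/2$.

If $j$ is even, then $n=j^2$ is even and $e(0)=0$, so $\int_E\sigma_t\geq0.99\,\delta t$.
If $j$ is odd, then $e(0)=2$ and $\sigma_t$ vanishes on $E$.
The two inequalities of the theorem follow for large $j$. The argument is unchanged if $R_h$ is omitted.

Finally, by Theorem~\ref{thm:GLM} the sequences $(\rho_{h_{2j}})$ and $(\rho_{h_{2j+1}})$ each have a subsequence converging in $L^1(Q_L)$ to a weak solution.
These two solutions give different masses to $(L/2,L)\times E$, and are therefore distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} M. Aizenman. On vector fields as generators of flows: a counterexample to Nelson's conjecture. \emph{Ann. of Math.} 107 (1978).

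\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2nd edition, 2008.

\bibitem{ACP} D. Aronson, M. G. Crandall, L. A. Peletier. Stabilization of solutions of a degenerate nonlinear diffusion problem. \emph{Nonlinear Anal.} 6 (1982).

\bibitem{BC} A. Baradat, S. Cherf. A convergence rate for the entropic JKO scheme. arXiv:2604.08283.

\bibitem{BH} M. Bertsch, D. Hilhorst. A density dependent diffusion equation in population dynamics: stabilization to equilibrium. \emph{SIAM J. Math. Anal.} 17 (1986).

\bibitem{CPSV} L. Chizat, G. Peyr\'e, B. Schmitzer, F.-X. Vialard. An interpolating distance between optimal transport and Fisher-Rao metrics. \emph{Found. Comput. Math.} 18 (2018).

\bibitem{CCS} M. Colombo, G. Crippa, M. Sorella. Anomalous dissipation and lack of selection in the Obukhov-Corrsin theory of scalar turbulence. \emph{Ann. PDE} 9 (2023).

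\bibitem{DG} C. De Lellis, V. Giri. Smoothing does not give a selection principle for transport equations with bounded autonomous fields. \emph{Ann. Math. Qu\'ebec} 46 (2022).

\bibitem{De} N. Depauw. Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003).

\bibitem{F} F. Flei{\ss}ner. A Minimizing Movement approach to a class of scalar reaction-diffusion equations. arXiv:2002.04496.

\bibitem{GLM} T. O. Gallou\"et, M. Laborde, L. Monsaingeon. An unbalanced Optimal Transport splitting scheme for general advection-reaction-diffusion problems. \emph{ESAIM Control Optim. Calc. Var.} 25 (2019). arXiv:1704.04541.

\bibitem{GM} T. O. Gallou\"et, L. Monsaingeon. A JKO splitting scheme for Kantorovich-Fisher-Rao gradient flows. \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{Gr} P. Grisvard. \emph{Elliptic problems in nonsmooth domains}. Pitman, 1985.

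\bibitem{HKK} S. Hwang, K. Kang, H. K. Kim. Existence of weak solutions for porous medium equation with a divergence type of drift term. arXiv:2111.04278.

\bibitem{JKT} M. Jacobs, I. Kim, J. Tong. The $L^1$-contraction principle in optimal transport. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 23 (2022). arXiv:2006.09557.

\bibitem{JKT2} M. Jacobs, I. Kim, J. Tong. Darcy's law with a source term. \emph{Arch. Ration. Mech. Anal.} 239 (2021). arXiv:2006.09558.

\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto. The variational formulation of the Fokker-Planck equation. \emph{SIAM J. Math. Anal.} 29 (1998).

\bibitem{KKS} K. Kang, H. K. Kim, G. Seo. Bounded weak solutions for Keller-Segel equations with generalized diffusion and logistic source via an unbalanced optimal transport splitting scheme. arXiv:2401.08188.

\bibitem{KMV} S. Kondratyev, L. Monsaingeon, D. Vorotnikov. A new optimal transport distance on the space of finite Radon measures. \emph{Adv. Differential Equations} 21 (2016).

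\bibitem{LMS} M. Liero, A. Mielke, G. Savar\'e. Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures. \emph{Invent. Math.} 211 (2018).

\bibitem{Mc} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).

\bibitem{O} F. Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. \emph{J. Differential Equations} 131 (1996).

\bibitem{ST} F. Santambrogio, G. Toshpulatov. Strong $L^2H^2$ convergence of the JKO scheme for the Fokker-Planck equation. Preprint version: cvgmt.sns.it/paper/5601.

\end{thebibliography}

\end{document}
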